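% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoRunningHeads

\topmatter

\title
A short proof of the almost continuous Krieger theorem
\endtitle

\abstract
Danilenko and del Junco proved that two ergodic non-singular homeomorphisms of Polish spaces with continuous Radon-Nikodym derivatives are almost continuously orbit equivalent if both are of type $III_1$, or if both are of type $III_\lambda$, $0<\lambda<1$, with topological asymptotic range $\log\lambda\cdot\Bbb Z$. We give a short self-contained proof, with one construction for both cases. We cut each space into clopen sets, stretch every set along the orbits onto the whole space, and repeat. The resulting digits are independent up to a continuous density, and the orbit equivalence matches points with the same digits.
\endabstract

\endtopmatter
\document

\head 0. Introduction
\endhead

By a theorem of H.~Dye \cite{Dy}, the ergodic probability preserving transformations of non-atomic standard spaces form a single orbit equivalence class. W.~Krieger's classification \cite{Kr} shows that the same holds for each type $III_\lambda$, $0<\lambda\le1$. Simpler treatments of these results are given in \cite{HO} and \cite{KW}.

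For homeomorphisms of Polish spaces one can ask for an {\it almost continuous} orbit equivalence. This is a homeomorphism between invariant $G_\delta$-subsets of full measure whose Radon-Nikodym derivative and orbit cocycles are continuous. The subject began with the work of T.~Hamachi and M.~Keane on odometers \cite{HK}, and A.~del Junco and A.~\c Sahin treated general measure-preserving homeomorphisms in \cite{dJS}. See \cite{JRW} for a weaker notion of continuity and \cite{DV} for a recent explicit construction in the measure-preserving rank-one case. For type $III$, A.~Danilenko and A.~del Junco proved the following. The terms are defined in Section~1.

\proclaim{Theorem 0.1 \cite{DdJ}} Let $(X,\mu,T)$ and $(Y,\nu,S)$ be ergodic non-singular homeomorphisms of Polish spaces, with non-atomic probability measures of full support and continuous Radon-Nikodym derivatives. They are almost continuously orbit equivalent in each of the following cases:
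\roster
\item"\rom{(i)}" both have type $III_\lambda$, $0<\lambda<1$, and $r_{\text{top}}(\rho_\mu)=r_{\text{top}}(\rho_\nu)=\log\lambda\cdot\Bbb Z$;
\item"\rom{(ii)}" both have type $III_1$.
\endroster
\endproclaim

The proof in \cite{DdJ}, the only earlier one known to us, builds nested finite subrelations with the Rokhlin lemma and fits them into an infinite commutative diagram. Each stage has to be compatible with the partitions and conditional measures of the previous one. Case (ii) requires a modified construction, with different distortion conditions at odd and even stages.

Our purpose is to remove these compatibility requirements. We use countable-to-one maps $q:X\to X$ which move points along their orbits and send each cell of a clopen partition bijectively {\it onto all of $X$}, with nearly constant derivative. Since every branch is onto, any such map can follow any other. To copy one from $X$ to $Y$ we need only the list of measures of its cells. A sequence of these maps codes each system by the same product space with the same product measure, and the density of the coding is an explicit infinite product.

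Several ingredients are borrowed. Alternating between the two systems is standard in proofs of Dye's and Krieger's theorems, and embedding both as $G_\delta$-subsets of one symbolic space is an idea of \cite{DdJ}. The reduction to a clopen base and the statement of Lemma~1.4 come from \cite{dJS}. Proposition~2.1 is stated in \cite{DdJ}; we prove it by extending a function from one dense orbit, in the manner of Gottschalk and Hedlund \cite{GH}, in place of successive corrections of the measure. Lemma~3.1 is an exhaustion argument of a classical kind, corresponding to Lemmas~2.3 and~3.1 of \cite{DdJ}. Full branches with controlled distortion are familiar from R\'enyi's work on expansions of real numbers \cite{Re}.

All of these lemmas are proved below, and no result of orbit equivalence theory is assumed. We use two textbook facts: an ergodic invertible non-singular transformation of a non-atomic space is conservative, and a Polish subspace of a Polish space is a $G_\delta$ \cite{Ke, Theorem~3.11}. Section~1 contains the definitions, Section~2 adjusts the measure in case (i), and Section~3 proves the theorem.

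\head 1. Non-singular homeomorphisms and their piecewise powers
\endhead

A {\it system} $(X,\mu,T)$ consists of a Polish space, a non-atomic Borel probability measure of full support, and an ergodic non-singular homeomorphism for which $d\mu\circ T/d\mu$ is continuous. We fix a compatible metric on $X$. An {\it inessential reduction} is an invariant $G_\delta$-subset of full measure. It is automatically dense, and the restriction to it is again a system.

\definition{Definition 1.1 \cite{DdJ}} Systems $(X,\mu,T)$ and $(Y,\nu,S)$ are {\it almost continuously orbit equivalent} if some homeomorphism $\phi:X_0\to Y_0$ between inessential reductions has the following properties:
\roster
\item"(a)" $\phi$ maps each $T$-orbit onto an $S$-orbit;
\item"(b)" $\mu\circ\phi^{-1}$ is equivalent to $\nu$ and has a continuous density on $Y_0$;
\item"(c)" $\phi(Tx)=S^{a(x)}\phi(x)$ and $S\phi(x)=\phi(T^{b(x)}x)$ for some continuous $a,b:X_0\to\Bbb Z$.
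\endroster
\enddefinition

To {\it discard} a closed null set $N$ is to replace $X$ by $X\setminus\bigcup_{k\in\Bbb Z}T^kN$ and to restrict all objects already constructed. Countably many such operations result in an inessential reduction. As in \cite{DdJ}, {\it existence statements are understood to hold after passing to an inessential reduction}. Only countably many sets are discarded in the entire proof.

We first discard the zero set of $d\mu\circ T/d\mu$. The functions $\omega_k:=d\mu\circ T^k/d\mu$ are then positive and continuous, and
$$
\omega_{l+k}(x)=\omega_l(x)\,\omega_k(T^lx)\quad\text{for all }x\in X,\ k,l\in\Bbb Z.
$$
Next we take a countable base of balls with null boundaries and discard these boundaries. Finally, by ergodicity and conservativity, the points whose forward orbit misses a given non-empty basic set form a closed null set. We discard these sets and their backward analogues. From now on, therefore,
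\roster
\item"$(\bullet)$" $X$ has a countable base of clopen sets, and
\item"$(\bullet)$" every forward orbit and every backward orbit is dense.
\endroster
In particular $T$ has no periodic points. Both properties survive further reductions.

For Borel sets $A,B\subset X$ and an open set $J\subset(0,\infty)$ put
$$
E_k(A,B,J):=\{x\in A\mid T^kx\in B,\ \omega_k(x)\in J\}.
$$
We say that $A$ is {\it $J$-joined} to $B$ if this set has positive measure for some $k\in\Bbb Z$.

\definition{Definition 1.2} Let $\rho_\mu(x,T^kx):=\log\omega_k(x)$. The {\it asymptotic range} $r(\rho_\mu)$ consists of the numbers $\log t$ with the following property: for every Borel set $A$ of positive measure and every open $V\ni t$, there is $k\ne0$ with $\mu(E_k(A,A,V))>0$. Testing only non-empty open sets $A$ gives the {\it topological asymptotic range} $r_{\text{top}}(\rho_\mu)$. The system has {\it type $III_\lambda$}, $0<\lambda<1$, if $r(\rho_\mu)=\log\lambda\cdot\Bbb Z$, and {\it type $III_1$} if $r(\rho_\mu)=\Bbb R$.
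\enddefinition

In \cite{DdJ} the test sets for $r_{\text{top}}$ are the sets of positive measure which are clopen relative to a $G_\delta$ of full measure. This gives the same notion: each such set agrees a.e. with a non-empty open set, and each non-empty open set contains a ball with null boundary. Neither range is affected by inessential reductions. Moreover, $r(\rho_\mu)$ is unchanged when $\mu$ is replaced by an equivalent measure, as one sees by passing to a subset of $A$ on which the density is nearly constant.

\proclaim{Lemma 1.3} If $A$ is $J$-joined to $B$ and $\log t\in r(\rho_\mu)$, then $A$ is $tJ$-joined to $B$. For open $A$ and $B$ it suffices that $\log t\in r_{\text{top}}(\rho_\mu)$.
\endproclaim

\demo{Proof} Choose $k$ and an open interval $J_0$ with compact closure in $J$ so that $E:=E_k(A,B,J_0)$ has positive measure. If $A$ and $B$ are open, so is $E$. Choose an open $V\ni t$ with $VJ_0\subset tJ$. For some $l$ the set $E_l(E,E,V)$ has positive measure, and it is contained in $E_{l+k}(A,B,tJ)$. \qed
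\enddemo

\proclaim{Lemma 1.4} Let $A$ be clopen and let $a_1,a_2,\dots$ be a finite or infinite sequence of positive numbers with sum $\mu(A)$. Then $A$ is a disjoint union of clopen sets of measures $a_1,a_2,\dots$.
\endproclaim

\demo{Proof} If $(U_j)_{j\ge1}$ is a clopen base, then $F:=\sum_j3^{-j}1_{U_j}$ is continuous and one-to-one. Since $\mu$ has no atoms, the function $t\mapsto\mu(A\cap\{F<t\})$ is continuous. Choose $0=t_0<t_1<\cdots$ so that its value at $t_i$ is $a_1+\dots+a_i$. The disjoint open sets $A_i:=A\cap\{t_{i-1}<F<t_i\}$ have measures $a_i$. Discard the closed null set $A\setminus\bigcup_iA_i$. The $A_i$ now partition $A$, so they are clopen. \qed
\enddemo

\definition{Definition 1.5} A {\it $T$-map} is a map $gx=T^{k(x)}x$ defined on an open set, where the integer valued function $k$ is continuous. Its {\it derivative} is the continuous function $g'(x):=\omega_{k(x)}(x)$.
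\enddefinition

The function $k$ is determined by $g$, since there are no periodic points. Hence the set where two $T$-maps coincide is open. Compositions of $T$-maps are $T$-maps and satisfy the chain rule. If a $T$-map $g:A\to B$ is bijective, then $g^{-1}$ is a $T$-map and $\mu(B)=\int_Ag'\,d\mu$. Such a map remains a bijection after any inessential reduction, because it keeps every point in its own orbit.

\head 2. Special measures for type $III_\lambda$, $0<\lambda<1$
\endhead

This section contains the only use of the hypothesis on $r_{\text{top}}$.

\proclaim{Proposition 2.1} Suppose that $r_{\text{top}}(\rho_\mu)=\log\lambda\cdot\Bbb Z$, where $0<\lambda<1$. Then there is a probability measure $\mu^*$, with a positive continuous density relative to $\mu$, such that $d\mu^*\circ T/d\mu^*$ takes its values in $\lambda^{\Bbb Z}$.
\endproclaim

\demo{Proof} Let $\chi(t):=\exp(2\pi i\log t/\log\lambda)$. This is a continuous open homomorphism of $(0,\infty)$ onto the unit circle, with kernel $\lambda^{\Bbb Z}$. Put $c_k:=\chi\circ\omega_k$. We claim that
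$$
x_j\to y\ \text{ and }\ T^{n_j}x_j\to y\quad\text{imply}\quad c_{n_j}(x_j)\to1.\tag2-1
$$
Otherwise we may pass to a subsequence with $c_{n_j}(x_j)\to\chi(t)$, where $t\notin\lambda^{\Bbb Z}$. Let $U\subset X$ be open and non-empty, and let $V$ be an open neighbourhood of $t$ with $1\notin V$. Choose $m$ with $T^my\in U$. By the cocycle identity,
$$
c_{n_j}(T^mx_j)=c_{n_j}(x_j)\,\frac{c_m(T^{n_j}x_j)}{c_m(x_j)}\to\chi(t).
$$
So for large $j$ the point $T^mx_j$ lies in $E_{n_j}(U,U,\lambda^lV)$ for some $l\in\Bbb Z$. This set is open, hence of positive measure. By Lemma~1.3, $U$ is $V$-joined to itself, and the power of $T$ involved is non-zero since $1\notin V$. Thus $\log t\in r_{\text{top}}(\rho_\mu)$, a contradiction.

Fix $x_0\in X$ and define $u$ on its orbit by $u(T^kx_0):=c_k(x_0)$. If $T^{k_j}x_0$ and $T^{l_j}x_0$ tend to the same point of $X$, then \thetag{2-1} gives
$$
u(T^{l_j}x_0)/u(T^{k_j}x_0)=c_{l_j-k_j}(T^{k_j}x_0)\to1.
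$$
Hence $u$ extends from this dense orbit to a continuous circle valued function on $X$, and $u\circ T=c_1u$ everywhere.

Choose $s>0$ such that the closed set $\{u=\chi(s)\}$ is null, and discard it. Then $u=\chi\circ v$ for a continuous $v:X\to(\lambda s,s)$. Let $\mu^*$ be the probability measure proportional to $(1/v)\mu$. Then $d\mu^*\circ T/d\mu^*=\omega_1v/(v\circ T)$, and $\chi$ maps this function to $c_1u/(u\circ T)=1$. \qed
\enddemo

\head 3. Type $III_\lambda$ with $0<\lambda\le1$
\endhead

In this section we prove both parts of Theorem~0.1. Put $\Lambda:=\lambda^{\Bbb Z}$ in case (i) and $\Lambda:=(0,\infty)$ in case (ii). In case (i) we replace both measures by those given by Proposition~2.1. A positive continuous change of density affects neither the type nor Definition~1.1. So in either case we may assume for both systems that
$$
r(\rho_\mu)=\log\Lambda\quad\text{and every $\omega_k$ takes its values in }\Lambda.
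$$
It follows that, for every open $K\subset(0,\infty)$ which meets $\Lambda$,
$$
\text{any two sets of positive measure are $K$-joined.}\tag3-1
$$
Indeed, countably many of the sets $tK$, $t\in\Lambda$, cover $\Lambda$. By ergodicity the two sets are $tK$-joined for one such $t$, and we apply Lemma~1.3 with $t^{-1}$.

\proclaim{Lemma 3.1} Let $A$ be a clopen set with $\mu(A)\in\Lambda$, and let $\epsilon>0$. Then there is a bijective $T$-map $g:A\to X$ with $|\log(\mu(A)g')|<\epsilon$ everywhere on $A$.
\endproclaim

\demo{Proof} Let $J:=(e^{-\epsilon}/\mu(A),e^\epsilon/\mu(A))$. Call a pair $(P,Q)$ of non-empty clopen sets {\it admissible} if $r:=\mu(Q)/\mu(P)$ lies in $J\cap\Lambda$. We show how to map exactly half of $P$ into $Q$, with derivative in $J$, so that the remaining pair is admissible.

Choose $0<\delta<r$ such that $K:=(r-\delta,r+\delta)\subset J$ and, in case (i), $K\cap\Lambda=\{r\}$. List as $(U_j,k_j)$, $j\ge1$, all pairs of a basic clopen set and an integer with $\omega_{k_j}(U_j)\subset K$. Starting from $P_0:=P$ and $Q_0:=Q$, define clopen sets
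$$
D_j:=U_j\cap P_{j-1}\cap T^{-k_j}Q_{j-1},\quad
P_j:=P_{j-1}\setminus D_j,\quad
Q_j:=Q_{j-1}\setminus T^{k_j}D_j.
$$
Each set $E_k(\bigcap_jP_j,\bigcap_jQ_j,K)$ is empty, because a point of it would lie in some $U_j$ with $k_j=k$ and would have been removed at step $j$. By \thetag{3-1}, one of the sets $\bigcap_jP_j$ and $\bigcap_jQ_j$ is null. Therefore
$$
\sum_j\mu(D_j)\ge\min\Big(\mu(P),\frac{\mu(Q)}{r+\delta}\Big)>\frac{\mu(P)}2.
$$
By Lemma~1.4, some finite union of the $D_j$ contains a clopen set $D$ of measure $\mu(P)/2$. Put $g:=T^{k_j}$ on $D\cap D_j$. This is a one-to-one $T$-map of $D$ onto a clopen subset of $Q$, with derivative in $K$. The mean $s$ of $g'$ over $D$ lies in $K$, and $s=r$ in case (i). Hence
$$
\frac{\mu(Q\setminus gD)}{\mu(P\setminus D)}=2r-s\in K\cap\Lambda,
$$
so the pair $(P\setminus D,Q\setminus gD)$ is admissible.

Now iterate, beginning with the admissible pair $(A,X)$. The remainder in $A$ is halved in measure each time. Since $J$ is bounded, the measure of the remainder in $X$ also tends to $0$. Discard the two closed null sets which are left in the limit, and take the union of the maps constructed. \qed
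\enddemo

\definition{Definition 3.2} An {\it $\epsilon$-expansion} is a $T$-map $q:X\to X$ together with a countable clopen partition $(A_i)_{i\in I}$ of $X$ such that, for every $i$,
$$
\mu(A_i)\in\Lambda,\quad q:A_i\to X\text{ is bijective},\quad
|\log(\mu(A_i)q')|<\epsilon\text{ on }A_i.
$$
Its {\it weight} is the probability vector $(\mu(A_i))_{i\in I}$.
\enddefinition

\proclaim{Lemma 3.3} For every $\epsilon>0$, every countable probability vector with entries in $\Lambda$ is the weight of an $\epsilon$-expansion.
\endproclaim

\demo{Proof} Partition $X$ by Lemma~1.4 and apply Lemma~3.1 to each cell. \qed
\enddemo

Given expansions $q_1,q_2,\dots$ with index sets $I_1,I_2,\dots$, put $p_0:=\text{id}$ and $p_n:=q_n\circ\dots\circ q_1$. The {\it $n$-th digit} $d_n(x)\in I_n$ of a point $x$ is the index of the cell of $q_n$ which contains $p_{n-1}x$. Notice that the digits after the $n$-th depend only on $p_nx$.

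For a word $w\in I_1\times\dots\times I_n$, the {\it cylinder} $[w]$ is the clopen set of points whose first $n$ digits form $w$. By induction on $n$, the map $p_n:[w]\to X$ is bijective. We denote its inverse by $\sigma_w$; it is a $T$-map. We write $Z_n(x)$ for the cylinder of length $n$ containing $x$.

The next lemma shows that one further expansion captures most of the dynamics and most of the topology.

\proclaim{Lemma 3.4} Given expansions $q_1,\dots,q_{n-1}$ and $\epsilon>0$, there is an $\epsilon$-expansion $q_n$ for which the open set
$$
O_n:=\{x\in X\mid p_n(Tx)=p_n(x)\text{ and }\operatorname{diam}Z_n(x)<\epsilon\}
$$
has measure greater than $1-2\epsilon$.
\endproclaim

\demo{Proof} In case (i) we may assume that $\epsilon<|\log\lambda|$. Choose a finite set $W$ of words of length $n-1$ whose cylinders have total measure greater than $1-\epsilon$.

Let $L(x)$ be the finite segment of the orbit of $x$ with end points $p_{n-1}(x)$ and $p_{n-1}(Tx)$. Take clopen sets decreasing to a single point $z$. If $x$ is not in the orbit of $z$, which is a null set, then these sets eventually miss $L(x)$. So one of them, say $C$, satisfies
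$$
\mu(\{x\mid L(x)\cap C=\emptyset\})>1-\epsilon.
$$

The first return time $h:C\to\Bbb N$ is continuous. Hence $C$ has a countable partition into non-empty clopen sets $U$ such that $h$ has a constant value $h_U$ on $U$ and, for all $0\le k<h_U$ and $w\in W$,
\roster
\item"$(\circ)$" the oscillation of $\log\omega_k$ on $U$ is less than $\epsilon/2$,
\item"$(\circ)$" $\operatorname{diam}\sigma_w(T^kU)<\epsilon$.
\endroster
These conditions pass to subsets of $U$. Every positive number is a finite or infinite sum of elements of $\Lambda$ (in case (i), choose them greedily). So by Lemma~1.4 we may also assume that $\mu(U)\in\Lambda$ for every $U$.

Since every backward orbit meets $C$, the sets $T^kU$, $0\le k<h_U$, form a clopen partition of $X$, the Kakutani skyscraper over $C$. Let $g_U:U\to X$ be given by Lemma~3.1 with $\epsilon/2$, and define
$$
q_n(T^kx):=g_U(x)\quad\text{for }x\in U,\ 0\le k<h_U.
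$$
This $T$-map sends each $T^kU$ bijectively onto $X$. The ratio $s:=\mu(T^kU)/\mu(U)$ is the mean of $\omega_k$ over $U$, and in case (i) $\omega_k$ is constant on $U$. Thus $\mu(T^kU)\in\Lambda$. Moreover,
$$
\mu(T^kU)\,q_n'(T^kx)=\big(\mu(U)g_U'(x)\big)\cdot\frac{s}{\omega_k(x)}\quad\text{for }x\in U,
$$
and both factors on the right lie in $(e^{-\epsilon/2},e^{\epsilon/2})$. So $q_n$ is an $\epsilon$-expansion.

The value $q_n(y)$ depends only on the last point of $C$ in the sequence $\dots,T^{-1}y,y$. If $L(x)$ misses $C$, this point is the same for both ends of $L(x)$, so $p_n(Tx)=p_n(x)$. If $x\in[w]$ with $w\in W$, then $Z_n(x)$ is one of the sets $\sigma_w(T^kU)$, so its diameter is less than $\epsilon$. Each of these two conditions on $x$ fails on a set of measure less than $\epsilon$. \qed
\enddemo

We can now prove the main result.

\demo{Proof of Theorem 0.1} Objects associated with $Y$ will carry a tilde. We choose $2^{-n}$-expansions $q_n$ of $X$ and $\widetilde q_n$ of $Y$ with a common index set $I_n$ and a common weight $\kappa_n$. For odd $n$, take $q_n$ from Lemma~3.4 and then $\widetilde q_n$ from Lemma~3.3. For even $n$, exchange the roles of the two systems.

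For each $N$, the points lying in no $O_n$ with $n\ge N$ odd form a closed null set. Discard these sets, and do the same in $Y$ with even $n$. Then for every $x\in X$,
$$
\operatorname{diam}Z_n(x)\to0,\quad\text{and}\quad p_n(Tx)=p_n(x)\text{ for some }n,\tag3-2
$$
and likewise in $Y$. Define a Polish probability space and a coding map by
$$
(\Omega,\kappa):=\prod_{n\ge1}(I_n,\kappa_n),\qquad
\pi(x):=(d_1(x),d_2(x),\dots),
$$
where each $I_n$ is discrete. Define $\widetilde\pi:Y\to\Omega$ in the same way.

{\it Topology.} The map $\pi$ is continuous. If $\pi(x_j)\to\pi(x)$, then $x_j$ eventually lies in each $Z_n(x)$, so $x_j\to x$ by \thetag{3-2}. Thus $\pi$ is a homeomorphism onto its image. The image is therefore Polish, and so it is a $G_\delta$ in $\Omega$. The same holds for $\widetilde\pi$.

{\it Measure.} Put
$$
f_n(x):=\prod_{k=1}^n\kappa_k(d_k(x))\,q_k'(p_{k-1}x).
$$
The logarithm of the $k$-th factor is continuous and has absolute value less than $2^{-k}$. Hence $f_n$ converges uniformly to a positive continuous function $f$. On a cylinder $[w]$ of length $n$, the chain rule gives $f_n=\kappa_1(w_1)\cdots\kappa_n(w_n)\,p_n'$. Since $p_n$ maps $[w]$ bijectively onto $X$,
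$$
\int_{[w]}f_n\,d\mu=\kappa_1(w_1)\cdots\kappa_n(w_n).
$$
Summing over the extensions of $w$ of length $N>n$ shows that $\int_{[w]}f_N\,d\mu$ has the same value. Letting $N\to\infty$, and arguing in the same way in $Y$, we obtain
$$
(f\mu)\circ\pi^{-1}=\kappa=(\widetilde f\nu)\circ\widetilde\pi^{-1}.\tag3-3
$$
In particular both images have full $\kappa$-measure. So $X_0:=\pi^{-1}(\widetilde\pi Y)$ and $Y_0:=\widetilde\pi^{-1}(\pi X)$ are $G_\delta$-subsets of full measure, and
$$
\phi:=\widetilde\pi^{-1}\circ\pi:X_0\to Y_0
$$
is a homeomorphism. By \thetag{3-3}, $\mu\circ\phi^{-1}$ has the positive continuous density $\widetilde f/(f\circ\phi^{-1})$ with respect to $\nu$. This is condition (b) of Definition~1.1.

{\it Orbits.} Let $x\in X_0$ and $e\in\{1,-1\}$. By \thetag{3-2}, applied to $x$ or to $T^{-1}x$, there is $n$ with $p_n(T^ex)=p_n(x)$. Let $w$ consist of the first $n$ digits of $T^ex$. Then $\pi(T^ex)$ is obtained from $\pi(x)=\widetilde\pi(\phi x)$ by replacing the first $n$ digits with $w$. The point $\widetilde\sigma_w\widetilde p_n(\phi x)\in Y$ has exactly this sequence of digits. Therefore $T^ex\in X_0$ and
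$$
\phi(T^ex)=\widetilde\sigma_w\widetilde p_n(\phi x).
$$
The same $n$ and $w$ serve for all points of $X_0$ near $x$, and $\widetilde\sigma_w\widetilde p_n$ is an $S$-map. Thus $X_0$ is $T$-invariant and $\phi(Tx)=S^{a(x)}\phi(x)$ with $a$ locally constant. By symmetry, $Y_0$ is $S$-invariant and $S\phi(x)=\phi(T^{b(x)}x)$ with $b$ locally constant. So $X_0$ and $Y_0$ are inessential reductions and (c) holds. The two identities in (c) imply (a). \qed
\enddemo

\Refs
\widestnumber\key{JRW}

\ref\key DdJ
\by A. I. Danilenko and A. del Junco
\paper Almost continuous orbit equivalence for non-singular homeomorphisms
\jour Israel J. Math. \vol 183 \yr 2011 \pages 165--188
\finalinfo arXiv:0811.3917, whose numbering is used here
\endref

\ref\key DV
\by A. I. Danilenko and M. I. Vieprik
\paper Explicit construction of orbit equivalence for rank-one actions
\paperinfo preprint, arXiv:2608.23424 \yr 2026
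\endref

\ref\key dJS
\by A. del Junco and A. \c Sahin
\paper Dye's theorem in the almost continuous category
\jour Israel J. Math. \vol 173 \yr 2009 \pages 235--251
\endref

\ref\key Dy
\by H. A. Dye
\paper On groups of measure preserving transformations. I
\jour Amer. J. Math. \vol 81 \yr 1959 \pages 119--159
\endref

\ref\key GH
\by W. H. Gottschalk and G. A. Hedlund
\book Topological dynamics
\bookinfo Amer. Math. Soc. Colloq. Publ. 36 \yr 1955
\endref

\ref\key HK
\by T. Hamachi and M. Keane
\paper Finitary orbit equivalence of odometers
\jour Bull. London Math. Soc. \vol 38 \yr 2006 \pages 450--458
\endref

\ref\key HO
\by T. Hamachi and M. Osikawa
\book Ergodic groups of automorphisms and Krieger's theorems
\bookinfo Seminar on Mathematical Sciences 3 \publ Keio University \yr 1981
\endref

\ref\key JRW
\by A. del Junco, D. J. Rudolph and B. Weiss
\paper Measured topological orbit and Kakutani equivalence
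\jour Discrete Contin. Dyn. Syst. Ser. S \vol 2 \yr 2009 \pages 221--238
\endref

\ref\key KW
\by Y. Katznelson and B. Weiss
\paper The classification of non-singular actions, revisited
\jour Ergodic Theory Dynam. Systems \vol 11 \yr 1991 \pages 333--348
\endref

\ref\key Ke
\by A. S. Kechris
\book Classical descriptive set theory
\publ Springer \yr 1995
\endref

\ref\key Kr
\by W. Krieger
\paper On ergodic flows and the isomorphism of factors
\jour Math. Ann. \vol 223 \yr 1976 \pages 19--70
\endref

\ref\key Re
\by A. R\'enyi
\paper Representations for real numbers and their ergodic properties
\jour Acta Math. Acad. Sci. Hungar. \vol 8 \yr 1957 \pages 477--493
\endref

\endRefs
\enddocument
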